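\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Deterministic Entanglement Distribution and Qudit Teleportation over the Superposition of Causal Orders of Many Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fidelity of qudit teleportation is limited by the noise that acts while the entangled pair is distributed. A quantum switch, which superposes the orders of noisy channels, can reduce this noise. However, the known schemes that remove it either succeed only with some probability or require one special family of qubit channels. In this paper we show that deterministic removal is the typical behaviour of a large switch. In every dimension $d$ and for almost every channel, a switch of $N$ copies teleports a qudit with fidelity $1-\Theta(1/N)$, with no post-selection. More precisely, we i) derive the exact large-$N$ fidelity of every primitive channel from its symmetry group and fixed state, ii) characterize when this limit is one and prove that the error is then of order exactly $1/N$, and iii) prove that $d$ is the least number of copies from which a zero-capacity qudit channel can be made perfect, answering a question left open by Chiribella et al. For $d\ge 3$, the fidelity for combined cyclic shift and cyclic clock noise tends to one at all error probabilities $0<p,q<1$.
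\end{abstract}

\section{Introduction}\label{S1}

Quantum networks move states between distant nodes by teleportation \cite{bennett}. Teleporting a $d$-dimensional system, or qudit, consumes one Einstein-Podolsky-Rosen (EPR) pair, half of which must first travel from the sender Alice to the receiver Bob. Noise on this journey lowers the fidelity of the teleported state. If the channel is entanglement-breaking, the average fidelity cannot exceed the classical value $2/(d+1)$ \cite{horodecki}.

The quantum switch \cite{switch} lets the carrier cross several channels in an order that is set coherently by a control system. A qubit that crosses a bit-flip and a phase-flip channel in this way arrives intact with a heralded probability \cite{salek}, and this improves teleportation \cite{caleffi}. Dey and Marchetti \cite{dey} carried the scheme over to qudits. For a cyclic shift channel and a cyclic clock channel with error probabilities $p$ and $q$, they report the average fidelity
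\begin{align}\label{source}
\frac{d-dp-dq+d^2pq+1}{d+1}.
\end{align}
This expression needs correction for $d>2$, since at $p=q=1/2$ it exceeds one for every $d\ge5$. We will see that the true gain from these two channels shrinks as $d$ grows. High fidelity for qudits therefore has to come from more channels.

The closest earlier result on deterministic transmission is due to Chiribella et al.\ \cite{perfect}. They found a zero-capacity qubit channel, unique up to a change of basis, two copies of which form a perfect channel in the switch. They also proved that no such channel exists for $d>2$, and left open whether more copies could help. Switches of $N$ depolarizing channels have been studied for classical communication in \cite{procopio,sazim}. Chiribella, Wilson and Chau \cite{cyclic} showed that $N$ completely depolarizing channels in cyclic orders transmit a qudit with error $O(1/N)$, conditioned on an event whose probability tends to $1/d^2$; see \cite{wang} for an experiment. Kechrimparis, Moran and Kwon \cite{kmk} used nested switches to distil qubit Pauli channels exactly but probabilistically. Their asymptotic success probability is $(2-\sqrt3)/4$ for full-rank noise, and they prove a no-go result for the multi-qubit version. For general noise less is known. Wu et al.\ \cite{wu} conjecture that the switch gives some capacity gain for almost every channel, and verify this for Pauli and depolarizing channels in two orders. Prem et al.\ \cite{prem} bound the classical gain for two random channels.

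In this paper we determine the large-$N$ fidelity for arbitrary primitive noise. A channel $\cN$ is \emph{primitive} if its powers send every state towards one full-rank state $\sigma$. Its \emph{symmetry group} is
\begin{align}\label{G}
G=\{V\in U(d):\ \cN(V\rho V^\dagger)=V\cN(\rho)V^\dagger\ \text{for all }\rho\}.
\end{align}
We show that the optimal deterministic teleportation fidelity $\bar F_N$ through a switch of $N$ copies converges, and we give the limit in closed form in terms of $G$ and $\sigma$. It equals one if and only if
\begin{align}\label{crit}
\Tr[\sigma V]=0\quad\text{for every }V\in G\text{ that is not a multiple of }I,
\end{align}
and in that case $1-\bar F_N=\Theta(1/N)$. Condition (\ref{crit}) holds for almost every channel, and for the combined shift and clock noise of \cite{dey} whenever $d\ge3$ and $0<p,q<1$. Depolarizing noise, on which much of the literature rests, is an exception. For finite $N$ we prove that the switch raises the quantum capacity of a channel by at most $\log N$ and that this bound is attained. In particular, $d$ copies of a suitable entanglement-breaking channel teleport a qudit perfectly, and fewer copies of a zero-capacity channel never do.

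The mechanism is that the switch shuffles the records that the carrier leaves in the environments of the channels. This recalls privacy amplification by shuffling \cite{shuffle}, although here the records are entangled with each other. To analyse them we borrow the twisted transfer map used for string order \cite{string}, the spectral method for limit theorems of classical and quantum Markov chains \cite{nagaev,guta}, and the Fourier algebra of a compact group \cite{eymard}. Bounding trace norms through characteristic functions is familiar from bosonic central limit theorems \cite{becker}.

Section~\ref{S2} defines the switch of $N$ channels. Section~\ref{S3} expresses the optimal teleportation fidelity through the environment and solves the two-channel case. Section~\ref{S4} treats perfect entanglement distribution with finitely many channels. Section~\ref{S5} develops estimates for the shuffled environment, from which Section~\ref{S6} derives the large-$N$ results. Section~\ref{S7} concludes.

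\section{Quantum Switch - Concept for $N$ Channels}\label{S2}

Let $d\ge2$ and $\omega=e^{2\pi i/d}$. The shift and clock gates are $X_d|k\rangle=|k\oplus1\rangle$ and $Z_d|k\rangle=\omega^k|k\rangle$, so that $Z_dX_d=\omega X_dZ_d$. The products $X_d^aZ_d^b$ are the Weyl operators, and a mixture of them is a \emph{Weyl channel}. The cyclic shift and cyclic clock channels of \cite{dey} are
\begin{align}\label{AB}
\cA(\rho)=(1-p)\rho+pX_d\rho X_d^\dagger,\qquad
\cB(\rho)=(1-q)\rho+qZ_d\rho Z_d^\dagger .
\end{align}

Let us now take any qudit channel $\cN$, with linearly independent Kraus operators $K_1,\dots,K_r$. The control $C$ has one basis state $|\pi\rangle$ for each permutation of the $N$ copies. With the control prepared in the state $\rho_c$, the switch is the channel
\begin{align}\label{switch}
\cP(\rho)=\sum_{\mathbf k}W_{\mathbf k}(\rho\otimes\rho_c)W_{\mathbf k}^\dagger,\qquad
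W_{\mathbf k}=\sum_\pi K_{k_{\pi(N)}}\cdots K_{k_{\pi(1)}}\otimes|\pi\rangle\langle\pi| .
\end{align}
As in \cite{dey,perfect,cyclic}, the control is noiseless, $\rho_c$ does not depend on the message, and nothing acts between the channels. The output consists of the carrier $B$ and the control. We write $\cP_N$ for the switch whose control is the uniform superposition of all $N!$ orders.

Next we identify what the environment $E=(\mathbb C^r)^{\otimes N}$ receives. One channel and a chain of $N$ channels are dilated by the isometries
\begin{align}
T=\sum_kK_k\otimes|k\rangle,\qquad
T_N=\sum_{\mathbf k}K_{k_N}\cdots K_{k_1}\otimes|k_1\dots k_N\rangle .
\end{align}
Let $P_\pi$ move the $j$-th factor of $E$ to position $\pi(j)$. For the control state $\sum_\pi c_\pi|\pi\rangle$, the switch is dilated by $\sum_\pi c_\pi(I\otimes P_\pi)T_N\otimes|\pi\rangle$. Tracing out $C$ leaves the output of the chain, with its environment permuted by $P_\pi$ with probability $|c_\pi|^2$. For $\cP_N$, the joint state of $B$ and $E$ is therefore described by
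\begin{align}\label{EN}
\cE_N(M,Y)=\frac1{N!}\sum_\pi P_\pi\Tr_B\big[(Y\otimes I)T_NMT_N^\dagger\big]P_\pi^\dagger ,
\end{align}
where $M$ is the input and $Y$ is an operator on $B$. In particular, the channel from Alice to the environment is $\cE_N(M)=\cE_N(M,I)$.

\section{Optimal Teleportation of Qudits}\label{S3}

Alice prepares the EPR pair $\Phi=|\Phi^+\rangle\langle\Phi^+|$, where $|\Phi^+\rangle=d^{-1/2}\sum_k|kk\rangle$. She keeps the half $A$ and sends the other half through the switch. Bob applies a trace-preserving decoder $\cD$ from $BC$ to a qudit, and the two parties run the standard teleportation protocol. By \cite{horodecki}, the best average fidelity that they obtain is
\begin{align}\label{F}
\bar F(\cP)=\frac{d\,f(\cP)+1}{d+1},\qquad
f(\cP)=\max_{\cD}\Tr\big[\Phi\,(\id\otimes\cD\circ\cP)(\Phi)\big].
\end{align}
No outcome is discarded. We abbreviate $f_N=f(\cP_N)$ and $\bar F_N=\bar F(\cP_N)$.

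We use standard facts on fidelity, state discrimination and capacity, which can be found in \cite{watrous}. Let $\mathsf F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. The Bures distance $\beta(\rho,\rho')$ is the least distance between purifications of $\rho$ and $\rho'$. It is a metric on positive operators, it obeys $\beta^2\le\|\rho-\rho'\|_1$, and for states $\beta^2=2-2\mathsf F$. Let $\cE$ be the channel to the environment and $\rho_{AE}=(\id\otimes\cE)(\Phi)$. Uhlmann's theorem gives the duality \cite{krs}
\begin{align}\label{dual}
f(\cP)=g(\cE),\qquad g(\cE):=\max_\tau\mathsf F\big(\rho_{AE},\tfrac Id\otimes\tau\big)^2,
\end{align}
where $\tau$ ranges over states of the environment. Thus $g$ cannot decrease when $\cE$ is followed by another channel. By the properties of $\beta$, it is also uniformly continuous in $\rho_{AE}$ for the trace norm, independently of the size of $E$.

It follows that the uniform control state is optimal. Indeed, handing Bob a purification of $\rho_c$ can only increase $f$. The environment is then permuted with probabilities $\langle\pi|\rho_c|\pi\rangle$, and a further uniformly random permutation turns its channel into $\cE_N$. Hence
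\begin{align}\label{uniform}
f(\cP)\le f_N\quad\text{for every control state }\rho_c .
\end{align}

For Weyl channels the best decoder is simple. Reordering Weyl operators changes only a phase, so the state of $ABC$ is $\sum_u\Phi_u\otimes\xi_u$. Here $\Phi_u$ is the Bell state produced by the total error $u$, and $\xi_u\ge0$. Any decoder defines positive operators $O_u$ on $C$ through $\Tr[O_u\xi]=\Tr[\Phi\,(\id\otimes\cD)(\Phi_u\otimes\xi)]$. Since $\sum_u\Phi_u=I\otimes I$, we have $\sum_u\Tr[O_u\xi]=\Tr\cD(I\otimes\xi)/d=\Tr\xi$, so the $O_u$ form a measurement. Measuring them and undoing the error $u$ achieves the same fidelity as $\cD$. Therefore
\begin{align}\label{guess}
f(\cP)=\max_{\{O_u\}}\sum_u\Tr[O_u\xi_u],
\end{align}
and Bob needs only the classical outcome of a measurement on the control.

Let us apply this to the switch of one copy of $\cA$ and one copy of $\cB$. The control may have any dimension, with each basis state selecting one of the two orders. By convexity we may take it pure, say $|c\rangle=|c_0\rangle+|c_1\rangle$, where $|c_0\rangle$ selects $\cA\to\cB$ and $|c_1\rangle$ selects $\cB\to\cA$. The errors $I$, $X_d$ and $Z_d$ leave it unchanged, so only the likeliest of them is worth guessing. Its probability is
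\[
w=\max\{(1-p)(1-q),\ p(1-q),\ (1-p)q\}.
\]
The error $Z_dX_d$ has probability $pq$ and produces $|c'\rangle=|c_0\rangle+\omega^{-1}|c_1\rangle$. With $t=\langle c_1|c_1\rangle$ we have $|\langle c|c'\rangle|^2=1-4t(1-t)\sin^2(\pi/d)$, which is smallest at $t=1/2$. Helstrom's formula for two pure states then gives the optimum over all control states and decoders,
\begin{align}\label{two}
f=\frac12\Big[w+pq+\sqrt{(w+pq)^2-4wpq\cos^2(\pi/d)}\Big].
\end{align}
For $d=2$ and $p,q\le1/2$, equations (\ref{F}) and (\ref{two}) reproduce (\ref{source}). For $d>2$ the states $|c\rangle$ and $|c'\rangle$ are not orthogonal, so the double error is not heralded perfectly. At $p=q=1/2$ we get $f=(1+\sin(\pi/d))/4$, which decreases with $d$ towards the definite-order value $1/4$.

\section{Perfect Entanglement Distribution of Qudits}\label{S4}

The phase $\omega$ can be resolved if $d$ orders interfere instead of two. Reading commutation phases from the control in the Fourier basis is an idea of \cite{araujo}, and the following construction reduces to that of \cite{perfect} for $d=2$. Let us consider a shift followed by a random clock error,
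\begin{align}\label{M}
\cM_d(\rho)=\frac1d\sum_{z=0}^{d-1}Z_d^zX_d\,\rho\,X_d^\dagger Z_d^{-z}
=\sum_{k=0}^{d-1}\langle k|\rho|k\rangle\,|k\oplus1\rangle\langle k\oplus1| .
\end{align}
This channel measures its input, so it is entanglement-breaking and has zero quantum capacity.

We place $d$ copies in the uniform superposition of their $d$ cyclic orders, labelled $|0\rangle,\dots,|d-1\rangle$. Suppose that copy $j$ applies $S_j=Z_d^{z_j}X_d$, and put $s=\sum_jz_j \bmod d$. Since $X_d^d=I$, the product $S=S_d\cdots S_1$ equals $Z_d^s$ up to a phase. In the $k$-th cyclic order the carrier undergoes
\begin{align}
S_k\cdots S_1\,S_d\cdots S_{k+1}=(S_k\cdots S_1)\,S\,(S_k\cdots S_1)^{-1}=X_d^kSX_d^{-k}=\omega^{-ks}S .
\end{align}
The control thus ends in the Fourier state $d^{-1/2}\sum_k\omega^{-ks}|k\rangle$. These $d$ states are orthogonal. A Fourier measurement reveals $s$, Bob applies $Z_d^{-s}$, and the EPR pair is restored on every run. We obtain
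\begin{align}\label{perfect}
\bar F=1\quad\text{for $d$ copies of $\cM_d$ in cyclic orders.}
\end{align}
The derivation did not use the distribution of the $z_j$. It therefore also covers $d$ copies of $\cB\circ\cA$ with $p=1$ and any $q$.

Next we show that fewer copies cannot suffice, whatever the zero-capacity channel and the control state. Let $\Pi_j$ project the control on the orders in which copy $j$ acts first, and let $\cP'(\rho)=\sum_{j=1}^N\Pi_j\cP(\rho)\Pi_j$. We can write $\Pi_jW_{\mathbf k}=W'_{j,\mathbf k'}(K_{k_j}\otimes I)$, where $\mathbf k'$ lists the other $N-1$ indices and $\sum_{j,\mathbf k'}W'^\dagger_{j,\mathbf k'}W'_{j,\mathbf k'}=I$. Summing over $k_j$ shows that $\cP'$ is $\cN$ followed by another channel. On the other hand,
\begin{align}\label{pinch}
\cP'(\rho)=\frac1N\sum_{k=0}^{N-1}U^k\,\cP(\rho)\,U^{-k},\qquad U=\sum_{j=1}^Ne^{2\pi ij/N}\Pi_j .
\end{align}
Keeping only the term $k=0$ gives $f(\cP)\le Nf(\cP')\le Nf(\cN)$.

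The quantum capacity $Q$ is the regularized coherent information, which is Bob's entropy minus the joint entropy of Bob and the reference. Over $\ell$ uses, (\ref{pinch}) mixes $N^\ell$ unitaries on Bob's side. This does not lower Bob's entropy, and it raises the joint entropy by at most $\ell\log N$. Hence $Q(\cP)\le Q(\cP')+\log N$, and data processing gives $Q(\cP')\le Q(\cN)$. We conclude that \emph{for every channel and every control state},
\begin{align}\label{bottleneck}
Q(\cP)\le Q(\cN)+\log N,\qquad f(\cP)\le N f(\cN).
\end{align}
An entanglement-breaking channel has $f(\cN)\le1/d$ \cite{horodecki}, so for such a channel
\begin{align}\label{EB}
\bar F(\cP)\le\frac{N+1}{d+1}.
\end{align}

These bounds are attained whenever $d=Nd'$ for an integer $d'$. The channel $\cM_N\otimes\id_{d'}$ has Kraus operators of rank $d'$, so its capacity is $\log d'$ by convexity of the coherent information in the state. By (\ref{perfect}), its switch has capacity $\log d'+\log N$. If $\id_{d'}$ is replaced by complete dephasing, the channel is entanglement-breaking. The Kraus operators of dephasing commute, so the same protocol gives $f=1/d'=N/d$.

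A perfect qudit channel has capacity $\log d$, so (\ref{bottleneck}) forces $N\ge d$ when $Q(\cN)=0$. Together with (\ref{perfect}), this shows that \emph{the least number of copies from which a switch can make some zero-capacity qudit channel perfect is exactly $d$}. The no-go theorem of \cite{perfect} is the case $N=2<d$.

\section{Information Leaked to the Environment}\label{S5}

The channel $\cM_d$ is special. From here on $\cN$ is any primitive channel, so that $\cN^j(M)\to\Tr[M]\sigma$ with $\sigma>0$. Its eigenvalue $1$ is simple, all its other eigenvalues have modulus less than one, and $r\ge2$. Constants may depend on $\cN$ but never on $N$. In view of (\ref{dual}), we need trace-norm estimates for $\cE_N$. We first turn them into estimates for functions on $SU(r)$, and then determine where these functions concentrate.

Let $R$ be a finite-dimensional unitary representation of a compact group. We decompose it into irreducible representations $R_\nu$ of dimension $d_\nu$, each tensored with a multiplicity space. For an operator $S$, let $S_\nu$ be its $\nu$-th diagonal block with the multiplicity space traced out. Then $\cC_R(S)=\bigoplus_\nu S_\nu$ defines a channel, and the \emph{characteristic function} of $S$ is
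\begin{align}
h(U)=\Tr[SR(U)]=\sum_\nu\Tr[S_\nu R_\nu(U)].
\end{align}
By the Peter-Weyl theorem $h$ determines the $S_\nu$, and $\|h\|_2^2=\sum_\nu\|S_\nu\|_2^2/d_\nu$ for the normalized Haar measure. We put $\|h\|_*=\sum_\nu\|S_\nu\|_1$. The functions for which this sum is finite, with infinitely many $\nu$ allowed, form the Fourier algebra. We use three known facts.
\begin{itemize}
\item[(a)] The norm $\|\cdot\|_*$ is translation invariant, and $\|hh'\|_*\le\|h\|_*\|h'\|_*$ \cite{eymard}.
\item[(b)] A function in the Fourier algebra that vanishes on a closed subgroup is a $\|\cdot\|_*$-limit of functions in the algebra that vanish on neighbourhoods of that subgroup \cite{takesaki,herz}.
\item[(c)] Every finite-dimensional unitary representation of a closed subgroup of $SU(r)$ is contained in the restriction of a finite-dimensional unitary representation of $SU(r)$ \cite[Ch.~III]{btd}.
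\end{itemize}
For an operator $S$ on $E$ we use $R(U)=U^{\otimes N}$ with $U\in SU(r)$. If $S$ commutes with all $P_\pi$, then by Schur-Weyl duality it is block diagonal and proportional to the identity on each multiplicity space. In that case $\|S\|_1=\|h\|_*$, and a fixed channel recovers $S$ from $\cC_R(S)$. This applies to every $\cE_N(M,Y)$.

To bound $\|\cdot\|_*$ we adapt Bernstein's classical argument for absolutely convergent Fourier series, allowing for a drift. Let $H_1,\dots,H_n$, with $n=r^2-1$, be a basis of the traceless Hermitian $r\times r$ matrices. For $y\in\mathbb R^n$ define
\begin{align}
\partial_ah(U)=-i\frac{d}{dt}h(Ue^{itH_a})\Big|_{t=0},\qquad D_y=\sum_{a=1}^n(\partial_a-y_a)^2 .
\end{align}
The derivative $\partial_a$ multiplies $S_\nu$ on the left by the Hermitian generator $H_{a,\nu}$ of $R_\nu(e^{itH_a})$. So $D_y$ multiplies $S_\nu$ by the positive matrix $D_{y,\nu}=\sum_a(H_{a,\nu}-y_a)^2$.

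For $\ell\ge1$, let $k_\nu(\ell)$ count the eigenvalues of $D_{y,\nu}$ that are at most $\ell^2$. A unit vector $v$ in the span of the corresponding eigenvectors satisfies, for $x\in\mathbb R^n$,
\[
\big\|e^{-ix\cdot y}R_\nu(e^{ix\cdot H})v-v\big\|\le\Big\|\sum_ax_a(H_{a,\nu}-y_a)v\Big\|\le|x|\,\ell .
\]
Fix $\epsilon_0\le1/2$ such that $x\mapsto e^{ix\cdot H}$ is a coordinate chart on $|x|\le\epsilon_0$. The image of the ball $|x|\le\epsilon_0/\ell$ has Haar measure $\kappa\ge c\,\ell^{-n}$. Let $\psi$ equal $e^{-ix\cdot y}/\kappa$ on this image and zero elsewhere, and let $R_\nu(\psi)=\int\psi(U)R_\nu(U)\,dU$. Then $\|R_\nu(\psi)v\|\ge1/2$, and Plancherel's formula gives
\[
\sum_\nu d_\nu k_\nu(\ell)\le4\sum_\nu d_\nu\|R_\nu(\psi)\|_2^2=4/\kappa=O(\ell^n).
\]
Summing over the scales $\ell=2^j\sqrt N$, $j\ge0$, yields $\sum_\nu d_\nu\Tr(1+D_{y,\nu}/N)^{-2n}=O(N^{n/2})$. We also have $\|S_\nu\|_1\le\|(1+D_{y,\nu}/N)^{-n}\|_2\,\|(1+D_{y,\nu}/N)^nS_\nu\|_2$. The Cauchy-Schwarz inequality in $\nu$ now gives, for every smooth $h$,
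\begin{align}\label{sobolev}
\|h\|_*\le C N^{n/4}\,\big\|(1+D_y/N)^nh\big\|_2 ,
\end{align}
with $C$ independent of $y$ and $N$. We write $h_N\simeq h_N'$ if the difference and each of its derivatives decay exponentially in $N$, uniformly on $SU(r)$. The case $y=0$, $N=1$ of (\ref{sobolev}) shows that $\|h_N-h'_N\|_*$ then decays exponentially too.

Next we compute the characteristic function of $\cE_N(M,Y)$. Since $U^{\otimes N}$ commutes with every $P_\pi$, the shuffle in (\ref{EN}) drops out, and
\begin{align}\label{char}
\Tr\big[\cE_N(M,Y)U^{\otimes N}\big]=\Tr\big[Y\cN_U^N(M)\big],\qquad
\cN_U(M)=\Tr_{\mathbb C^r}\big[(I\otimes U)TMT^\dagger\big].
\end{align}
The spectrum of this twisted map is located by an argument from \cite{string}, which we reproduce. The map $\cN_U$ has the same eigenvalues as its transpose $Y\mapsto T^\dagger(Y\otimes U)T$. Suppose that $T^\dagger(V\otimes U)T=zV$ with $V\ne0$. In the norm $\|S\|_\sigma^2=\Tr[S\sigma S^\dagger]$ we have $\|(V\otimes U)T\|_\sigma=\|V\|_\sigma$, because $\cN(\sigma)=\sigma$. The projector $TT^\dagger$ maps $(V\otimes U)T$ to $zTV$, which has norm $|z|\,\|V\|_\sigma$. Hence $|z|\le1$, with equality only if
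\begin{align}\label{intertwine}
(V\otimes U)T=zTV .
\end{align}
In that case $\cN^\dagger(V^\dagger V)=V^\dagger V$. By primitivity $V^\dagger V$ is a multiple of $I$, so we may take $V$ unitary.

Let $\Gamma$ be the set of $U\in SU(r)$ that satisfy (\ref{intertwine}) for some unitary $V$ and phase $z$. It is a closed subgroup containing the centre of $SU(r)$, and outside $\Gamma$ the spectral radius of $\cN_U$ is less than one. For $\gamma\in\Gamma$ and any $U$, (\ref{intertwine}) gives
\begin{align}\label{similar}
\cN_{U\gamma}(M)=zV^\dagger\cN_U(VM),\qquad \cN_{\gamma U}(M)=z\,\cN_U(MV)V^\dagger .
\end{align}
Both maps are similar to $z\cN_U$. In particular $z$ is the only unimodular eigenvalue of $\cN_\gamma$ and is simple, so $\gamma$ determines $z$, and it determines $V=V_\gamma$ up to a phase.

Tracing out the environment in (\ref{intertwine}) shows that $V_\gamma\in G$. Conversely, if $V\in G$, then $(V^\dagger\otimes I)TV$ is another minimal dilation of $\cN$. It differs from $T$ by a unitary on $\mathbb C^r$, so $V=V_\gamma$ for some $\gamma$. Since the $K_k$ are linearly independent, $V_\gamma$ is scalar exactly when $\gamma$ is central. Thus $\Gamma$ modulo the centre is isomorphic to $G$ modulo phases.

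Let $\delta(U)$ be the distance from $U$ to $\Gamma$ in a bi-invariant Riemannian metric, and let $\cO=\{\delta<\epsilon\}$ for a small $\epsilon$. By (\ref{similar}) and perturbation theory, $\cN_U$ has a simple dominant eigenvalue $\lambda(U)\neq0$ on $\cO$, and the rest of its spectrum stays in a disc of radius less than one. Both $\lambda$ and its spectral projector $\cQ_U$ are smooth, and
\begin{align}\label{lambda}
\lambda(U\gamma)=\lambda(\gamma U)=\lambda(\gamma)\lambda(U),\qquad
\cQ_\gamma(M)=\Tr[V_\gamma M]\,V_\gamma^\dagger\sigma .
\end{align}
Choose a smooth cutoff $\chi$ that is supported in $\cO$, equals one near $\Gamma$, and is invariant under the centre. Then
\[
\cN_U^N=\chi\lambda^N\cQ_U+\chi\,[\cN_U(\id-\cQ_U)]^N+(1-\chi)\,\cN_U^N .
\]
Each of the last two terms is a cutoff times the $N$-th power of a smooth matrix function $S(U)$, whose spectrum lies inside a fixed circle of radius less than one on the support of the cutoff. Differentiating $S^N=\frac1{2\pi i}\oint\zeta^N(\zeta-S)^{-1}d\zeta$ over that circle shows that both terms are $\simeq0$. Therefore
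\begin{align}\label{expansion}
\Tr\big[Y\cN_U^N(M)\big]\simeq\lambda^Nb_{M,Y},\qquad b_{M,Y}(U)=\chi(U)\Tr[Y\cQ_U(M)].
\end{align}
The amplitude $b_{M,Y}$ is invariant under the centre, and on $\Gamma$ it equals
\begin{align}\label{amplitude}
b_{M,Y}(\gamma)=\Tr[V_\gamma M]\,\Tr[YV_\gamma^\dagger\sigma].
\end{align}

We will also need the first two moments of collective observables. For a traceless Hermitian $H$ on $\mathbb C^r$, with copies $H^{(j)}$ on the factors of $E$, define
\begin{align}
m_H&=\Tr[\sigma T^\dagger(I\otimes H)T],\qquad J_H=\sum_{j=1}^NH^{(j)}-Nm_H,\nonumber\\
L_H&=\sum_{j\ge0}(\cN^\dagger)^j\big(T^\dagger(I\otimes H)T-m_H\big).
\end{align}
The series converges by primitivity. Adding up the contributions of the $N$ factors, we find
\begin{align}\label{poisson}
\lim_{N\to\infty}\Tr[J_H\cE_N(M)]=\Tr[L_HM],\qquad L_H-\cN^\dagger(L_H)=T^\dagger(I\otimes H)T-m_H .
\end{align}
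We write $m_a$, $J_a$ and $L_a$ when $H=H_a$. First-order perturbation theory gives $\partial_a\lambda(I)=m_a$. By (\ref{lambda}), the function $\theta_a=\partial_a\lambda/\lambda-m_a$ therefore vanishes on all of $\Gamma$. For smooth $b$ supported in $\cO$,
\begin{align}\label{derivative}
(\partial_a-Nm_a)(\lambda^Nb)=\lambda^N(N\theta_ab+\partial_ab).
\end{align}
Let $\tau_N=\cE_N(I/d)$, whose amplitude is $b_0=b_{I/d,I}$. Applying (\ref{derivative}) twice to $\lambda^Nb_0$ and evaluating at $U=I$, where $\theta_a=0$, we obtain
\begin{align}\label{variance}
\Tr[J_a^2\tau_N]=O(N).
\end{align}

Finally, let us assume that $\Gamma$ is finite, and show that the peaks of $\lambda^N$ are then Gaussian. Since $\cN_{U^\dagger}(M)=\cN_U(M^\dagger)^\dagger$, we have $\lambda(U^\dagger)=\overline{\lambda(U)}$. Hence
\begin{align}\label{gauss}
\log\lambda(e^{ix\cdot H})=i\,m\cdot x-\tfrac12x^{\mathsf T}\Sigma x+O(|x|^3)
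\end{align}
for a real symmetric matrix $\Sigma$. To evaluate $\Sigma$, fix $x$, put $H=\sum_ax_aH_a$, and consider the isometries
\[
T(t)=(e^{itL_H}\otimes e^{itH})\,T\,e^{-it(L_H+m_H)} .
\]
Their derivative at zero is $i\Delta$, where $\Delta=(L_H\otimes I+I\otimes H)T-T(L_H+m_H)$. By (\ref{poisson}) we have $T^\dagger\Delta=0$, so $T^\dagger T(t)=I+O(t^2)$. The map $Y\mapsto T^\dagger(Y\otimes I)T(t)$ is similar, through right multiplication by $e^{itL_H}$, to $e^{-itm_H}$ times the transpose of $\cN_{e^{itH}}$. Its dominant left eigenvector, normalized to unit trace, is $\sigma_t=\sigma+O(t)$. Evaluating the eigenvalue equation at $Y=I$ gives
\[
e^{-itm_H}\lambda(e^{itH})=\Tr[\sigma_tT^\dagger T(t)]=\Tr[\sigma T^\dagger T(t)]+O(t^3).
\]
The real part of the last trace is $1-\frac12\|T(t)-T\|_\sigma^2$, so $x^{\mathsf T}\Sigma x=\|\Delta\|_\sigma^2$. If $\Delta=0$, then $T(t)=T$ and $e^{itH}\in\Gamma$ for all $t$, which forces $x=0$. Thus $\Sigma$ is positive definite, and for small enough $\epsilon$ we have $|\lambda|\le e^{-c\delta^2}$ on $\cO$.

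Now let $b$ be smooth and supported in $\cO$, with $b=O(\delta^k)$ for an integer $k\ge0$. By (\ref{derivative}), the operator $N^{-1/2}(\partial_a-Nm_a)$ produces two terms. One gains a factor $N^{1/2}$ and one order of vanishing on $\Gamma$. The other gains a factor $N^{-1/2}$ and loses at most one order. With $y_a=Nm_a$, the function $(1+D_y/N)^n(\lambda^Nb)$ is therefore a finite sum of terms $N^{j/2}\lambda^Nb^{(j)}$, where $j\in\mathbb Z$ and $b^{(j)}=O(\delta^{\max(k+j,0)})$ does not depend on $N$. A Gaussian integral in $n$ dimensions bounds the $L^2$ norm of each term by $O(N^{-k/2-n/4})$. Inserting this in (\ref{sobolev}), we arrive at
\begin{align}\label{order}
\|\lambda^Nb\|_*=O(N^{-k/2})\qquad\text{if $\Gamma$ is finite and }b=O(\delta^k).
\end{align}

\section{Qudit Teleportation through a Large Quantum Switch}\label{S6}

We first derive the limit of $f_N$ for every primitive channel, with $\Gamma$ finite or not. Equation (\ref{amplitude}) with $Y=I$ reads
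\[
b_{M,I}(\gamma)=\Tr\big[(M\otimes\bar\sigma)(V_\gamma\otimes\bar V_\gamma)\big],
\]
where the bar denotes complex conjugation. Accordingly, we define the channel
\begin{align}\label{Einf}
\cE_\infty(M)=\cC_{V\otimes\bar V}(M\otimes\bar\sigma),
\end{align}
where $V\otimes\bar V$ is regarded as a representation of $G$, or equivalently of $\Gamma$. We will show that $f_N=g(\cE_N)$ tends to $g(\cE_\infty)$.

For the upper bound, consider the representation $R_N(\gamma)=\lambda(\gamma)^{-N}\gamma^{\otimes N}$ of $\Gamma$. By (\ref{char}) and (\ref{similar}),
\[
\Tr[\cE_N(M)R_N(\gamma)]=\Tr\big[V_\gamma^\dagger\cN^N(V_\gamma M)\big]\longrightarrow b_{M,I}(\gamma).
\]
All these functions lie in the finite-dimensional span of the entries of $V_\gamma\otimes\bar V_\gamma$, so their Fourier coefficients converge. This means that $\cC_{R_N}\circ\cE_N\to\cE_\infty$. Monotonicity and continuity of $g$ give $\limsup f_N\le g(\cE_\infty)$.

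For the lower bound we simulate $\cE_N$ from $\cE_\infty$. By (c), the output space of $\cE_\infty$ embeds in a representation $R$ of $SU(r)$, compatibly with the action of $\Gamma$. The function $e_M(U)=\Tr[\cE_\infty(M)R(U)]$ then agrees with $b_{M,I}$ on $\Gamma$. We also introduce a vector that does not depend on the input,
\[
|\Omega_N\rangle=\sum_{\mathbf k}\Tr[K_{k_N}\cdots K_{k_1}]\,|k_1\dots k_N\rangle .
\]
Its characteristic function $\phi_N(U)=\langle\Omega_N|U^{\otimes N}|\Omega_N\rangle$ is the trace of the linear map $\cN_U^N$. Hence $\phi_N\simeq\chi\lambda^N$, and by positivity $\|\phi_N\|_*=\phi_N(I)\to1$. Since $|\lambda|<1$ on the support of $(1-\chi)b_{M,I}$, the characteristic function of $\cE_N(M)$ is $\simeq\phi_Nb_{M,I}$.

The smooth function $h=b_{M,I}-e_M$ vanishes on $\Gamma$. Given $\varepsilon>0$, fact (b) provides $h'$ that vanishes near $\Gamma$ and satisfies $\|h-h'\|_*<\varepsilon$. Choose a smooth $\eta$ that vanishes near $\Gamma$ and equals one on the support of $h'$. Then $\phi_N\eta\simeq0$, and by (a),
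\[
\|\phi_Nh\|_*\le\varepsilon\|\phi_N\|_*+\|\phi_N\eta\|_*\|h'\|_*\longrightarrow\varepsilon .
\]
So $\|\phi_Nb_{M,I}-\phi_Ne_M\|_*\to0$. In terms of operators, this says that for every $M$,
\begin{align}
\Big\|\cC_{U^{\otimes N}}\big(\cE_N(M)\big)-\cC_{U^{\otimes N}\otimes R}\big(|\Omega_N\rangle\langle\Omega_N|\otimes\cE_\infty(M)\big)\Big\|_1\longrightarrow0 .
\end{align}
The first channel has the same value of $g$ as $\cE_N$, because $\cE_N$ can be recovered from it. The second, once divided by $\phi_N(I)\to1$, is $\cE_\infty$ followed by a channel. Therefore $\liminf f_N\ge g(\cE_\infty)$.

It remains to evaluate $g(\cE_\infty)$. Let $\mu$ run over the inequivalent irreducible representations $R_\mu$ of $G$ in $V\otimes\bar V$, with dimensions $d_\mu$ and isotypic projectors $\Pi_\mu$. Then $(\id\otimes\cE_\infty)(\Phi)=\bigoplus_\mu\rho_\mu$, where
\begin{align}\label{rhomu}
\rho_\mu=\Tr_{\rm mult}\big[(I_A\otimes\Pi_\mu)(\Phi\otimes\bar\sigma)(I_A\otimes\Pi_\mu)\big]
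\end{align}
and the trace is over the multiplicity space. The fixed state is unique, so $V\sigma V^\dagger=\sigma$ for $V\in G$. Hence $\rho_\mu$ is invariant under $\bar V\otimes R_\mu(V)$. By concavity of $\mathsf F$ we may average $\tau$ in (\ref{dual}) over $G$, which gives $\tau=\bigoplus_\mu t_\mu I/d_\mu$ for a probability vector $(t_\mu)$. Then $\mathsf F=\sum_\mu\sqrt{t_\mu/(d\,d_\mu)}\,\Tr\sqrt{\rho_\mu}$. Maximizing with the Cauchy-Schwarz inequality, we obtain \emph{for every primitive channel}
\begin{align}\label{limit}
\lim_{N\to\infty}\bar F_N=\frac{d\,f_\infty+1}{d+1},\qquad
f_\infty=\frac1d\sum_\mu\frac{\big(\Tr\sqrt{\rho_\mu}\big)^2}{d_\mu}.
\end{align}
By (\ref{dual}), $f_\infty=1$ exactly when $\cE_\infty$ vanishes on traceless operators. This means that $\Tr[VM]\Tr[V^\dagger\sigma]=0$ for all $V\in G$ and all traceless $M$. Hence \emph{the limit equals one if and only if (\ref{crit}) holds}.

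Next we determine the rate under condition (\ref{crit}). Unitaries close to $I$ have $\Tr[\sigma V]\neq0$, so $G$ is discrete modulo phases, and $\Gamma$ is finite. Estimate (\ref{order}) with $k=1$ already gives an error $O(N^{-1/2})$. To reach $O(1/N)$, we write the leading part of the leaked information as an anticommutator with $\tau_N$.

Let $\partial_a'$ be defined like $\partial_a$, with $e^{itH_a}$ multiplying $U$ on the left. The operator $\{J_a,\tau_N\}/N$ has characteristic function
\begin{align}\label{anti}
\simeq\frac1N(\partial_a+\partial'_a-2Nm_a)(\lambda^Nb_0)=\lambda^Ns_ab_0+\frac1N\lambda^N(\partial_a+\partial_a')b_0,
\end{align}
where $s_a=(\partial_a\lambda+\partial_a'\lambda)/\lambda-2m_a$. The last term has norm $O(1/N)$ by (\ref{order}) with $k=0$. The function $s_a$ vanishes on $\Gamma$ by (\ref{lambda}). In the coordinates $x$, the first-order commutator corrections to $\partial_a$ and $\partial'_a$ have opposite signs. So (\ref{gauss}) gives $s_a(e^{ix\cdot H})=2i(\Sigma x)_a+O(|x|^2)$.

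By (\ref{amplitude}) and (\ref{crit}), $b_0$ equals one on the centre and zero on the rest of $\Gamma$. The functions $u_a=s_ab_0$ are therefore invariant under the centre, vanish on $\Gamma$, and vanish to second order at its non-central points. At the identity their differentials form a basis, because $\Sigma$ is invertible.

Now let $M$ and $Y$ be Hermitian operators such that $b_{M,Y}$ vanishes on $\Gamma$. Let $\gamma$ run over representatives of $\Gamma$ modulo the centre. Matching differentials at each point $\gamma^{-1}$ gives constants $c_{\gamma a}$ with
\begin{align}\label{match}
b_{M,Y}(U)-\sum_{\gamma,a}c_{\gamma a}\,u_a(U\gamma)=O\big(\delta(U)^2\big).
\end{align}
We define
\[
\Lambda=\frac1N\sum_{\gamma,a}c_{\gamma a}\,\lambda(\gamma)^{-N}\gamma^{\otimes N}J_a .
\]
By (\ref{intertwine}), conjugation by $\gamma^{\otimes N}$ maps $\cE_N(M)$ to $\cE_N(V_\gamma MV_\gamma^\dagger)$, so $\gamma^{\otimes N}$ commutes with $\tau_N$. Thus $\{\gamma^{\otimes N}J_a,\tau_N\}=\gamma^{\otimes N}\{J_a,\tau_N\}$, and the factor $\gamma^{\otimes N}$ replaces $U$ by $U\gamma$ in the characteristic function. We now combine (\ref{expansion}), (\ref{anti}), (\ref{match}) and (\ref{order}) with $k=2$ for the first estimate below, and use (\ref{variance}) for the second:
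\begin{align}\label{score}
\big\|\cE_N(M,Y)-\{\Lambda,\tau_N\}\big\|_1=O(1/N),\qquad \big\|\Lambda\sqrt{\tau_N}\big\|_2=O(N^{-1/2}).
\end{align}
Both estimates also hold for $\Lambda^\dagger$, the first because $\cE_N(M,Y)$ is Hermitian and the second because $\gamma^{\otimes N}$ commutes with $\tau_N$. We may therefore replace $\Lambda$ by its Hermitian part.

Let $M_0=I/\sqrt d,M_1,\dots,M_{d^2-1}$ be an orthonormal Hermitian basis, and put $\rho_0=\frac Id\otimes\tau_N$. Then
\[
\rho_{AE}=\rho_0+\frac1d\sum_{j\ge1}M_j^{\mathsf T}\otimes\cE_N(M_j).
\]
For $j\ge1$ the amplitude $b_{M_j,I}$ vanishes on $\Gamma$ by (\ref{crit}). Let $\Lambda_j$ be the corresponding Hermitian operator in (\ref{score}), and set
\[
\Xi=\sum_{j\ge1}M_j^{\mathsf T}\otimes\Lambda_j,\qquad \rho'=(I+\Xi)\rho_0(I+\Xi).
\]
Applying $I+\Xi$ to a purification of $\rho_0$ gives a purification of $\rho'$, so $\beta(\rho',\rho_0)\le\|\Xi\sqrt{\rho_0}\|_2=O(N^{-1/2})$. Moreover,
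\[
\beta(\rho_{AE},\rho')^2\le\big\|\rho_{AE}-\rho_0-\{\Xi,\rho_0\}\big\|_1+\big\|\Xi\sqrt{\rho_0}\big\|_2^2=O(1/N).
\]
The triangle inequality and (\ref{dual}) give $1-f_N\le\beta(\rho_{AE},\rho_0)^2=O(1/N)$.

No primitive channel does better. Suppose that every $L_a$ were scalar. By (\ref{poisson}), every $T^\dagger(I\otimes H)T$ would be scalar, and hence so would every $K_l^\dagger K_k$. The Kraus operators would then be multiples of one unitary, contrary to $r\ge2$. So some $L_a$ has a nonzero traceless part $M$. Consider the observable $O=M^{\mathsf T}\otimes J_a$. Its mean in $\rho_0$ is zero, while its mean in $\rho_{AE}$ tends to $\Tr[M^2]/d>0$ by (\ref{poisson}). Its second moment in both states is $O(N)$ by (\ref{variance}). For closest purifications $v$ and $v_0$ of the two states,
\[
\big|\langle v|O|v\rangle-\langle v_0|O|v_0\rangle\big|\le\|v-v_0\|\,\big(\|Ov\|+\|Ov_0\|\big).
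\]
Hence $\beta(\rho_{AE},\rho_0)\ge cN^{-1/2}$ for large $N$. For any $\tau$, tracing out $A$ gives $\beta(\tau_N,\tau)\le\beta(\rho_{AE},\frac Id\otimes\tau)$, and so $\beta(\rho_{AE},\rho_0)\le2\beta(\rho_{AE},\frac Id\otimes\tau)$. Since $1-\mathsf F^2\ge\beta^2/2$, it follows that $1-f_N\ge c^2/(8N)$. In summary, \emph{for every primitive channel that satisfies (\ref{crit}), there are constants $c_1,c_2>0$ such that for all large $N$}
\begin{align}\label{rate}
\frac{c_1}N\le1-\bar F_N\le\frac{c_2}N .
\end{align}
By (\ref{uniform}), the lower bound on the error holds for every control state. By continuity of the coherent information of the decoded channel, we also have $Q(\cP_N)\to\log d$.

The decoder in (\ref{rate}) may act jointly on the carrier and the control. For Weyl channels, (\ref{guess}) shows that a measurement of the control suffices. The same rate is reached by a measurement for every primitive unital channel whose only symmetries are phases. In that case $\sigma=I/d$, and by (\ref{amplitude}) the amplitude $b_{M_j,M_k}$ vanishes on $\Gamma$ unless $j=k=0$. The state of $ABE$ is $\frac1d\sum_{j,k}M_j^{\mathsf T}\otimes M_k\otimes\cE_N(M_j,M_k)$. We repeat the argument above with $\Xi=d\sum_{(j,k)\ne(0,0)}M_j^{\mathsf T}\otimes M_k\otimes\Lambda_{jk}$, and find
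\begin{align}
\beta\big(\rho_{ABE},\tfrac Id\otimes\tfrac Id\otimes\tau_N\big)^2=O(1/N).
\end{align}
The control purifies $ABE$. By Uhlmann's theorem, an isometry on the control alone therefore produces qudits $A'$ and $B'$ such that the joint state is $\Phi_{AA'}\otimes\Phi_{BB'}$, up to infidelity $O(1/N)$. A Bell measurement on $A'B'$ swaps the entanglement to $AB$. Bob then needs only $2\log_2d$ classical bits and one Weyl correction.

Let us now check condition (\ref{crit}) for the combined shift and clock noise $\cN=\cB\circ\cA$, with $0<p,q<1$ and $d\ge3$. The operator $X_d^aZ_d^b$ is an eigenvector with eigenvalue $(1-p+p\omega^{-b})(1-q+q\omega^a)$. This has modulus less than one unless $a=b=0$, so $\cN$ is primitive with $\sigma=I/d$.

Conjugation by $V\in G$ preserves the span of the Kraus operators. It therefore preserves the traceless part of that span, which consists of the operators $S=\alpha_1X_d+\alpha_2Z_d+\alpha_3Z_dX_d$. The six cross terms in $SS^\dagger$ are multiples of the Weyl operators with labels $\pm(1,-1)$, $\pm(0,1)$ and $\pm(1,0)$. For $d\ge3$ these labels are distinct and nonzero, so $S$ is unitary only if a single coefficient is nonzero. Thus $V$ permutes $X_d$, $Z_d$ and $Z_dX_d$ up to phases.

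The labels of the images of $X_d$ and $Z_d$ must add up to the label of the image of $Z_dX_d$. For $d\ge3$ this forces $Z_dX_d$ to be fixed up to a phase. Exchanging $X_d$ and $Z_d$ would require $\omega=\omega^{-1}$, which fails. So $V$ commutes with $X_d$ and $Z_d$ up to phases, and is a multiple of a Weyl operator. Non-scalar Weyl operators are traceless, and (\ref{crit}) follows. We obtain
\begin{align}\label{shiftclock}
\bar F_N=1-\Theta(1/N)\qquad\text{for }\cN=\cB\circ\cA,\quad d\ge3,\quad 0<p,q<1,
\end{align}
using only a measurement of the control and a Weyl correction. This includes the point $p=q=1/2$, where a single pair of channels gives $f<1/2$ by (\ref{two}).

Condition (\ref{crit}) also holds for almost every channel. The channels form a convex body in the affine space of Hermiticity- and trace-preserving maps, on which we use Lebesgue measure. An interior channel is a mixture in which the completely depolarizing channel has positive weight, so it is primitive. Define
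\[
\Upsilon=\sum_{i,j}\cN(|i\rangle\langle j|)\,|j\rangle\langle i|=\sum_kK_k\Tr K_k^\dagger,\qquad S=\frac{\Upsilon-\Upsilon^\dagger}{2id}.
\]
If $V\in G$, then the $VK_kV^\dagger$ are also Kraus operators of $\cN$. So $V$ commutes with $S$, and hence with $\cN(S)$. Thus $G$ contains only phases whenever the map $Y\mapsto([Y,S],[Y,\cN(S)])$ has rank $d^2-1$.

The minors of this map are polynomials in $\cN$, so it suffices to find one point of the affine space where the rank is $d^2-1$. Take orthonormal traceless Hermitian matrices $S_1$ and $S_2$, where $S_1$ is diagonal with distinct entries and $S_2$ has zero diagonal and equal nonzero entries elsewhere. Only scalars commute with both. The map
\[
M\mapsto\Tr[M]\tfrac Id+i[S_1,M]+S_1\Tr[S_2M]+S_2\Tr[S_1M]
\]
has $\Upsilon=I/d+idS_1+\{S_1,S_2\}$. Hence $S=S_1$, and the map sends $S$ to $S_2$, as required. This map is unital, so the same argument works within the unital channels.

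We conclude that \textbf{in every dimension, almost every channel teleports a qudit through the switch with fidelity $1-\Theta(1/N)$ and no post-selection}. For almost every unital channel, a measurement of the control suffices. The entanglement-breaking channels have non-empty interior \cite{zyczkowski}, so almost every one of them is also taken from capacity zero to a capacity that tends to $\log d$. In a definite order the same $N$ copies erase the input, and the fidelity tends to $1/d$. The gain conjectured in \cite{wu} is thus asymptotically maximal for almost every channel when all orders are used, although this does not settle their conjecture at a fixed $N$.

The depolarizing channel $\rho\mapsto(1-p)\rho+pI/d$ with $0<p\le1$ shows what symmetry costs. Here $G=U(d)$, and $V\otimes\bar V$ has two irreducible components, each of multiplicity one. By (\ref{rhomu}), $\rho_\mu$ has the same nonzero eigenvalues as $d^{-2}\Tr_1\Pi_\mu=(d_\mu/d^3)I$, where $\Tr_1$ removes the first qudit. So $(\Tr\sqrt{\rho_\mu})^2=d_\mu/d$, and (\ref{limit}) gives $f_\infty=2/d^2$ for every such $p$. The heralding in \cite{cyclic} therefore cannot be removed by any choice of orders or of decoder, although arbitrarily small perturbations of the noise raise the limit to one. Table~\ref{tab} collects the results.

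\begin{table}[t]
\centering
\caption{Deterministic teleportation fidelity through the quantum switch}\label{tab}
\vspace{2mm}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Noise} & \textbf{Channels} & \textbf{Optimal average fidelity}\\\hline\hline
$\cA$ and $\cB$, $p=q=1/2$ & one of each & $[4+d+d\sin(\pi/d)]/[4(d+1)]$\\\hline
Entanglement-breaking & $N\le d$ & at most $(N+1)/(d+1)$; tight if $N\mid d$\\\hline
$\cM_d$ & $N=d$ & $1$\\\hline
$\cB\circ\cA$, $d\ge3$, $0<p,q<1$ & $N\to\infty$ & $1-\Theta(1/N)$\\\hline
Almost every channel & $N\to\infty$ & $1-\Theta(1/N)$\\\hline
Depolarizing & $N\to\infty$ & tends to $(d+2)/[d(d+1)]$\\\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{S7}

We have determined the fidelity with which a large quantum switch teleports a qudit over any primitive channel. The limit depends only on the symmetry group and the fixed state of the noise. For almost every channel it equals one, and the error is of order exactly $1/N$. At finite $N$ the switch adds at most $\log N$ to the quantum capacity, and $d$ copies are the fewest that can make a zero-capacity qudit channel perfect.

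These results rest on the usual assumption of a noiseless control, which here has dimension up to $N!$ and becomes correlated with the message. We do not claim that other forms of coherent control could not give similar gains \cite{guerin}. The large-$N$ decoder is shown to exist but is not given as an efficient circuit, and the constants in (\ref{rate}) depend on the channel and hence on $d$. Efficient decoders, smaller sets of orders, noisy controls and the limit for non-primitive channels remain open.

\end{document}
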